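\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tcX}{\widetilde{\cX}}
\newcommand{\om}{\overline{\omega}}
\newcommand{\muhyp}{\mu_{\mathrm{hyp}}}
\newcommand{\Lap}{\Delta_{\mathrm{hyp}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ep}{\epsilon}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Div}{div}

\title[The Arakelov self-intersection number of $X_0(p^2)$]{A short proof of the asymptotic formula for the Arakelov self-intersection number of $X_0(p^2)$}
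\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the dualizing sheaf of the minimal regular model of $X_0(p^2)$ over $\zz$ has Arakelov self-intersection $3g\log(p^2)+O(g)$, where $g$ is the genus. Jensen's formula and Selberg's eigenvalue bound replace the trace formula, and adjunction replaces the height computations of Gross and Zagier.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this article, we give a short proof of the theorem of Banerjee, Borah and Chaudhuri \cite{BBC} on the growth of the Arakelov self-intersection number of $X_0(p^2)$. The corresponding result for $X_0(N)$, with $N$ square-free and prime to $6$, is due to Abbes--Ullmo \cite{AU} and Michel--Ullmo \cite{MU}, and there are analogues for $X_1(N)$ \cite{May} and $X(N)$ \cite{GvP}. Dolce and Mercuri \cite{DM} treated $X_0(N)$ for all $N$ prime to $6$, using an estimate of Majumder and von Pippich \cite{MvP}. For the same levels, Jorgenson, Kramer, Smajlovi\'c and Spilioti \cite{JKSS} have recently found the lower order terms, with a power saving in the error.

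Two steps account for most of the difficulty. The first is the evaluation of the canonical Green's function at the cusps. In \cite{AU, BBC} one computes the Rankin--Selberg transform of each term of a trace formula. In \cite{MvP, JKSS} one uses a heat kernel identity, followed by estimates for scattering constants, Kronecker limit functions and the Selberg zeta function. The second step is a bound for the N\'eron--Tate heights of the elliptic points. Here \cite{BBC, DM, JKSS} all rely on the argument of \cite[\S 6]{MU}, which uses the local height computations of Gross and Zagier \cite{GZ}. We replace both steps by direct arguments.

The first result deals with the archimedean place and holds for any level. Let $q=e^{2\pi iz}$ be the usual coordinate at the cusp $\infty$, and let $\|\cdot\|$ be the Arakelov metric on the cotangent bundle (see \S\ref{sec:pairing}). All implied constants in this article are absolute.

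\begin{theorem}\label{thm:cusp}
If $X_0(N)$ has genus $g\ge 2$, then
\[
\kappa:=-\log\|dq\|(\infty)=\frac{\log N}{g}+O\Big(\frac1g+\frac1N\Big).
\]
\end{theorem}

The idea is that $q$ remains a coordinate on the whole region $\Im z>1/N$. We apply Jensen's formula there twice, once to the Green's function and once to $\log\|dq\|$. The spectral gap controls both boundary terms. The two formulas contain the same unknown integral, so we can eliminate it without evaluating it.

Let $\om_{p^2}$ be the relative dualizing sheaf, with its Arakelov metric, of the minimal regular model of $X_0(p^2)$ over $\zz$, and let $g_{p^2}$ be the genus. The main theorem of \cite{BBC} is the following formula with the error term $o(g_{p^2}\log p)$.

\begin{theorem}\label{thm:main}
For primes $p\geq 11$,
\[
\om_{p^2}^2=3g_{p^2}\log(p^2)+O(g_{p^2}).
\]
\end{theorem}

For the elliptic points we use the fact that, modulo cusps, they occur in the canonical class with coefficients $-\frac12$ and $-\frac23$. Since these exceed $-1$, the adjunction formula bounds their heights. The bound is $O(g_{p^2})$, which is much weaker than the known $O(\log p)$ but is sufficient.

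Apart from the foundations of Arakelov theory, we quote Selberg's bound $\lambda_1\ge 3/16$, the Manin--Drinfeld theorem, and the regular model of Katz--Mazur and Edixhoven. The earlier proofs also need a spectral gap and the other two inputs. Theorem~\ref{thm:main} also follows from the finer expansion in \cite{JKSS}, so our contribution is the proof. The other theorem of \cite{BBC}, on a Rankin--Selberg constant, is not needed, and we recover it in \S\ref{sec:RS}.

Several ideas are borrowed. The reduction to a cusp by the Hodge index theorem follows \cite{AU}, and the expression of the canonical class by elliptic points is in \cite{MU}. Jorgenson--Kramer \cite{JK1, JK2} and Bruin \cite{Br} bound Green's functions through a sup-norm estimate and the spectral gap, and Lemmas~\ref{lem:sup} and~\ref{lem:gap} are simple versions of their estimates. Smoothing a point mass over circles is classical, and coordinate discs are used to bound Green's functions by Merkl \cite{Me} and, at the cusps, in \cite{Br}. The three contractions in \S\ref{sec:model} are those of \cite{BBC}. Our use of positivity of intersections to bound a height pairing is in the spirit of Mumford \cite{Mu}.

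\section{The Arakelov pairing}\label{sec:pairing}

We refer to \cite{Ar, Fa, La} for the facts in this section. We write $\alpha(h)$ for the integral of a function $h$ against a measure $\alpha$. We normalize $dd^ch=\frac1{2\pi}(h_{xx}+h_{yy})\,dx\,dy$, so that $dd^c\log|z|=\delta_0$.

Let $X$ be a compact Riemann surface of genus $g\ge2$. Its canonical probability measure is $\mu=\frac{i}{2g}\sum_k\theta_k\wedge\overline{\theta_k}$, where the $\theta_k$ form a basis of the holomorphic differentials that is orthonormal for $\frac i2\int\theta\wedge\overline{\theta'}$. The canonical Green's function $G$ is symmetric and satisfies
\[
dd^cG(a,\cdot)=\delta_a-\mu,\qquad \mu\big(G(a,\cdot)\big)=0.
\]
A measure in place of an argument of $G$ indicates integration in that variable. In a local coordinate $t$, the Arakelov metric is given by
\begin{equation}\label{eq:metric}
-\log\|dt\|(a)=\lim_{b\to a}\big(G(a,b)-\log|t(b)-t(a)|\big).
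\end{equation}
This metric is smooth and admissible, that is,
\begin{equation}\label{eq:curv}
dd^c\log\|dt\|=-(2g-2)\mu .
\end{equation}

Now let $\cX$ be a regular projective arithmetic surface over $\zz$ with $\cX(\cc)=X$, and let $\om$ be its dualizing sheaf with this metric. We identify a divisor $D$ with the bundle $\mathcal O(D)$, metrized by $\log\|1\|=G(D_\cc,\cdot)$. We write admissible bundles additively and allow rational coefficients. The Arakelov pairing has the following properties.

\begin{itemize}
\item[(A1)] If $C$ is a component of the fiber over a prime $\ell$, then $\langle L,C\rangle=(L\cdot C)\log\ell$, where $L\cdot C$ is the local intersection number. If $D$ and $D'$ are effective horizontal divisors with no common component, then $\langle D,D'\rangle\ge-G(D_\cc,D'_\cc)$, with equality if they are disjoint.

\item[(A2)] (Adjunction \cite[Chapter IV, \S5]{La}.) If $H$ is a section and $\theta$ generates the $\zz$-module $H^*\omega$, then $\langle\om,H\rangle=-\langle H,H\rangle=-\log\|\theta\|$. For any reduced horizontal divisor $E$,
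\[
\langle\om+E,E\rangle\ge-\sum_{P,P'\in E(\cc),\ P\ne P'}G(P,P').
\]
The difference between the two sides is the logarithm of the absolute discriminant of $E$.

\item[(A3)] (Hodge index theorem \cite[Theorem 4]{Fa}, \cite{Hr}.) Let $J$ be the Jacobian of $\cX_\qq$. There is a positive definite form $(\cdot,\cdot)$ on $J(\qq)\otimes\qq$, the N\'eron--Tate pairing, such that $\langle L,M\rangle=-(L_\qq,M_\qq)$ whenever $L$ and $M$ have degree zero on every component of every fiber.
\end{itemize}

\begin{remark}\label{rem:genus}
For $p\ge11$, the curve $X_0(p^2)$ has at most two elliptic points of each of the orders $2$ and $3$. Besides $0$ and $\infty$ it has $p-1$ cusps, all of width one. Its hyperbolic area is $\frac\pi3p(p+1)$, and its genus satisfies $g_{p^2}\geq 2$ and $g_{p^2}=p^2/12+O(p)$. See \cite[Chapter 3]{DS}.
\end{remark}

\section{Canonical Green's functions and the spectral gap}\label{sec:green}

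In this section $X=X_0(N)(\cc)$ has genus $g\geq2$. We put $\Gamma=\Gamma_0(N)$, $Y=\Gamma\backslash\hh$, $z=x+iy$ and $\muhyp=dx\,dy/y^2$.

\subsection{The canonical measure}

\begin{lemma}\label{lem:sup}
We have $\mu\le\frac2g\,\muhyp$.
\end{lemma}

\begin{proof}
The density of $g\mu$ with respect to $\muhyp$ at $z$ is the maximum of $y^2|f(z)|^2$ over weight two cusp forms $f$ with $\int_Y|f|^2dx\,dy=1$. After conjugating $\Gamma$ in $\SL_2(\zz)$, we may assume that $y\ge\sqrt3/2$. Let $m$ be the width of $\infty$ for the conjugated group, and write $f=\sum_{n\ge1}a_ne^{2\pi inz/m}$.

Suppose that $\tau$ and $\gamma\tau$ both have imaginary part greater than $\frac12$, where $\gamma\in\Gamma$ has bottom row $(c,d)$. Then $|c\tau+d|^2<2\Im\tau$. So either $c=0$, or $|c|=1$ and $|c\operatorname{Re}\tau+d|<1$. This leaves at most three rows up to sign, and hence the region $[0,m)\times(\frac12,\infty)$ meets each orbit at most three times. Integrating $|f|^2$ over this region gives
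\[
\sum_{n\ge1}|a_n|^2\frac{m^2}{4\pi n}e^{-2\pi n/m}\le3 .
\]
By the Cauchy--Schwarz inequality and the bound $\sum_{n} ne^{-nr}=(2\sinh\frac r2)^{-2}\le r^{-2}$,
\[
y^2|f(z)|^2\le\frac{12\pi y^2}{m^2}\sum_{n\ge1}ne^{-4\pi n(y-1/2)/m}\le\frac{3}{4\pi}\Big(\frac{y}{y-1/2}\Big)^2<2.\qedhere
\]
\end{proof}

\subsection{The spectral gap}
The operator $\Lap=y^2(\partial_x^2+\partial_y^2)$ is self-adjoint on the space of those $h\in L^2(Y,\muhyp)$ whose distributional Laplacian lies in $L^2$. By Selberg's theorem (\cite{Se}, see also \cite[Chapter 11]{Iw}), the spectrum of $-\Lap$ on the orthogonal complement of the constants lies in $[\frac3{16},\infty)$. Thus, if $\bar h$ is the mean of such an $h$,
\begin{equation}\label{eq:selberg}
\|h-\bar h\|_2\le\tfrac{16}3\|\Lap h\|_2 .
\end{equation}

\begin{lemma}\label{lem:gap}
Let $\alpha,\alpha',\beta,\beta'$ be probability measures on $Y$, each at most $\eta\muhyp$. If $h\in L^2(Y,\muhyp)$ is continuous and $dd^ch=\alpha-\alpha'$ on $Y$, then $\beta(h)-\beta'(h)=O(\eta)$.
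\end{lemma}

\begin{proof}
Each of the four densities has $L^2$-norm at most $\sqrt\eta$. Hence $\|\Lap h\|_2\le4\pi\sqrt\eta$ and $|\beta(h)-\beta'(h)|\le2\sqrt\eta\,\|h-\bar h\|_2$. Now apply \eqref{eq:selberg}.
\end{proof}

\subsection{Jensen's formula}\label{sec:jensen}
By a \emph{disc at} $a\in X$ we mean an injective holomorphic function $t$ on a neighborhood of $a$, with $t(a)=0$, whose image contains the closed unit disc. Given $\ep>0$, let $\rho$ be the average over $0\le r\le\ep$ of the uniform probability measures on the circles $|t|=e^{-r}$. Put
\[
\psi=\frac1\ep\int_0^\ep\max(0,-\log|t|-r)\,dr,
\]
extended by zero outside $|t|\le1$. Then $\psi=-\log|t|-\ep/2$ near $a$, and $0\le\psi\le\ep/2$ on the support of $\rho$. Jensen's formula, averaged over $r$, says that
\begin{equation}\label{eq:jensen}
dd^c\psi=\rho-\delta_a .
\end{equation}

\begin{lemma}\label{lem:smooth}
Suppose that $\rho\le\eta\muhyp$.
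\begin{itemize}
\item[(i)] We have $-\log\|dt\|(a)=2\mu(\psi)+O(\ep+\eta+1/g)$.
\item[(ii)] If $\rho'$ and $\psi'$ come from a disc at $a'\ne a$, and $\rho'\le\eta\muhyp$, then
\[
G(a,a')=\mu(\psi)+\mu(\psi')-\psi(a')-\rho(\psi')+O(\eta+1/g).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:once}
G(a,\cdot)=G(\rho,\cdot)-\psi+\mu(\psi),
\end{equation}
because both sides have the same $dd^c$ and integrate to zero against $\mu$. In particular $h=G(\rho,\cdot)$ is continuous on $X$. Since $dd^ch=\rho-\mu$ and $\mu(h)=0$, Lemmas~\ref{lem:sup} and~\ref{lem:gap} give $G(\rho,\rho')=\rho'(h)-\mu(h)=O(\eta+1/g)$. Now write \eqref{eq:once} for the disc at $a'$ and integrate it against $\rho$. We get
\[
G(\rho,a')=\mu(\psi')-\rho(\psi')+O(\eta+1/g),
\]
and this is also valid when the two discs coincide. Evaluating \eqref{eq:once} at $a'$ proves (ii). For (i), note that \eqref{eq:metric} and \eqref{eq:once} give $-\log\|dt\|(a)=G(\rho,a)+\ep/2+\mu(\psi)$, and that $\rho(\psi)=O(\ep)$.
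\end{proof}

\section{Asymptotics of the Arakelov metric}

\subsection{The contribution of the cusp}
If $\gamma\in\Gamma_0(N)$ has lower left entry $c\ne0$, then $\Im z\cdot\Im\gamma z\le c^{-2}\le N^{-2}$. So $q$ is a coordinate on the open subset $U=\{\infty\}\cup(\{y>1/N\}/\zz)$ of $X$. Take the disc $t=e^{4\pi/N}q$ at $\infty$, with $\ep=2\pi/N$, and denote the resulting measure and function by $\rho_\infty$ and $\psi_\infty$. Then $\rho_\infty$ is the measure $N\,dx\,dy$ on the annulus $2/N\le y\le3/N$, and
\begin{equation}\label{eq:cuspdisc}
\rho_\infty\le\frac9N\,\muhyp,\qquad 0\le\psi_\infty\le2\pi y\quad\text{on }U.
\end{equation}
Put $I=\mu(\psi_\infty)$.

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Lemma~\ref{lem:smooth}(i) gives a first relation between $\kappa$ and $I$:
\begin{equation}\label{eq:first}
\kappa=2I+O(1/g+1/N).
\end{equation}
Next, pair \eqref{eq:jensen} with the smooth function $\log\|dq\|$ on $U$. Since $\psi_\infty$ has compact support in $U$, \eqref{eq:curv} gives a second relation:
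\begin{equation}\label{eq:second}
\rho_\infty(\log\|dq\|)+\kappa=-(2g-2)I .
\end{equation}

To estimate the first term, let $a\in\hh$ satisfy $2/N\le\Im a\le3/N$. The set $|z-a|\le\frac14\Im a$ lies in $y>1/N$ and has diameter less than $1$. Hence $t_a=4(z-a)/\Im a$ is a disc at $a$. In this coordinate $\muhyp$ has density $(4+\Im t_a)^{-2}$, whatever $a$ and $N$ are. With $\ep=1$ we therefore have $\rho\le O(1)\muhyp$ and $\muhyp(\psi)=O(1)$. Lemmas~\ref{lem:sup} and~\ref{lem:smooth}(i) give $\log\|dt_a\|(a)=O(1)$. As $dq=\frac{\pi i}2(\Im a)\,q\,dt_a$, it follows that
\[
\log\|dq\|(a)=-\log N+O(1)
\]
uniformly on the support of $\rho_\infty$.

Thus \eqref{eq:second} reads $\kappa+(g-1)\cdot2I=\log N+O(1)$. Eliminating $2I$ by \eqref{eq:first}, we obtain $g\kappa=\log N+O(1+g/N)$.
\end{proof}

From now on $N=p^2$ with $p\ge11$, and $g=g_{p^2}$. By Remark~\ref{rem:genus} and \eqref{eq:first},
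\begin{equation}\label{eq:kappa}
\kappa=\frac{2\log p+O(1)}{g},\qquad I=\frac{\log p+O(1)}{g}.
\end{equation}

\subsection{The contribution of the elliptic points}

\begin{lemma}\label{lem:ell}
If $P$ is an elliptic point of $X$, then $G(\infty,P)=O(1)$. If $P'$ is another one, then $G(P,P')=O(1)$.
\end{lemma}

\begin{proof}
The elliptic points are the points over $0$ and $1728$ at which $j\colon X\to\mathbb P^1$ is unramified. Since $j$ is branched only over $0$, $1728$ and $\infty$, the function $t=j-j(P)$ is injective on the connected component of $\{|j-j(P)|<2\}$ containing $P$. It is therefore a disc at $P$, and the discs at distinct elliptic points are disjoint. In the coordinate $t$, the measure $\muhyp$ is the hyperbolic measure of the $j$-line. It does not depend on $p$, and its density on $|t|\le 1$ is comparable to $|t|^{-1}$ or $|t|^{-4/3}$. With $\ep=1$ we thus have $\rho_P\le O(1)\muhyp$ and $\muhyp(\psi_P)=O(1)$. By Lemma~\ref{lem:sup} and \eqref{eq:cuspdisc}, $\mu(\psi_P)$ and $\rho_\infty(\psi_P)$ are $O(1)$ as well.

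Now apply Lemma~\ref{lem:smooth}(ii). For the pair $(P,P')$, the terms $\psi_P(P')$ and $\rho_P(\psi_{P'})$ vanish. For the pair $(\infty,P)$, we have $I=O(1)$ by \eqref{eq:kappa}. Also $0\le\psi_\infty(P)\le2\pi$ by \eqref{eq:cuspdisc}, because every elliptic fixed point of $\SL_2(\zz)$ has $y\le1$.
\end{proof}

\subsection{The Rankin--Selberg constant}\label{sec:RS}
This subsection is not used in the proof of Theorem~\ref{thm:main}. Let $v=\muhyp(Y)$, and expand the Eisenstein series at $\infty$ as
\[
\mathcal E(z,s)=\frac1{v(s-1)}+\mathcal E^*(z)+\cdots .
\]
Then $\mathcal R=\mu(\mathcal E^*)$ is the constant term of $\mu(\mathcal E(\cdot,s))$ at $s=1$. Theorem 1.1 of \cite{BBC} states that $\mathcal R=o(g^{-1}\log p)$.

\begin{corollary}
We have $\mathcal R=O(1/g)$.
\end{corollary}

\begin{proof}
The zeroth Fourier coefficient of $\mathcal E(z,s)$ is $y^s+\varphi(s)y^{1-s}$, where \cite[Chapter 3]{Iw}
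\[
\varphi(s)=\sqrt\pi\,\frac{\Gamma(s-\frac12)}{\Gamma(s)}\sum_{p^2\mid c}\frac{\#(\zz/c\zz)^\times}{c^{2s}}
=\frac{p(p-1)}{p^{2s}(p^{2s}-1)}\cdot\sqrt\pi\,\frac{\Gamma(s-\frac12)\zeta(2s-1)}{\Gamma(s)\zeta(2s)} .
\]
So the zeroth coefficient of $\mathcal E^*$ is $y-(\log y+4\log p+O(1))/v$, and $\rho_\infty(\mathcal E^*)=-2v^{-1}\log p+O(1/g)$. The function $h=2\pi\mathcal E^*-\psi_\infty$ grows at most logarithmically in the height at each cusp, so it lies in $L^2$. Since $\Lap\mathcal E^*=1/v$, we have $dd^ch=\muhyp/v-\rho_\infty$ on $Y$. Lemma~\ref{lem:gap} gives $\mu(h)=\rho_\infty(h)+O(1/g)$, that is,
\[
2\pi\mathcal R=I-4\pi v^{-1}\log p+O(1/g).
\]
The main terms cancel by \eqref{eq:kappa}, because $v=4\pi g+O(p)$.
\end{proof}

\section{Edixhoven's model and the minimal regular model}\label{sec:model}

Let $\tcX$ be the minimal resolution of the normalization of the $j$-line $\mathbb P^1_\zz$ in $X_0(p^2)$. Let $H_0$ and $H_\infty$ be the sections given by the cusps $0$ and $\infty$. We use the following facts from Katz--Mazur \cite{KM} and Edixhoven \cite[\S1.5]{Ed}. They hold for every class of $p$ modulo $12$.

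\begin{itemize}
\item[(M1)] The fibers of $\tcX$ away from $p$ are smooth and irreducible. The Tate curve identifies the completion of $\tcX$ along $H_\infty$ with $\operatorname{Spf}\zz[[q]]$. The involution $w\colon z\mapsto-1/(p^2z)$ extends to $\tcX$ and exchanges $H_0$ and $H_\infty$.
\item[(M2)] The fiber at $p$ has five components. Two of them, $C_0$ and $C_\infty$, have multiplicity one and meet $H_0$ and $H_\infty$ respectively. The others are projective lines $A_1,A_2,A_3$ over $\mathbb F_p$ with
\[
A_i^2=-i,\qquad A_1\cdot A_2=A_1\cdot A_3=1,\qquad A_2\cdot A_3=0.
\]
\end{itemize}

Let $\cX$ be the minimal regular model, and put $\om=\om_{p^2}$. A curve on $\tcX$ and its image on $\cX$ are given the same name. For $i=2,3$, let $E_i$ be the closure in $\cX$ of the reduced divisor of elliptic points of order $i$. This divisor is defined over $\qq$ and may be zero.

\begin{proposition}\label{prop:model}
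The fiber of $\cX$ at $p$ is $C_0+C_\infty$, and on $\cX$ we have
\[
\omega\cdot C_0=g-1,\qquad -C_0^2=C_0\cdot C_\infty=s_p:=\frac{p^2-1}{24}.
\]
The section $H_\infty$ is disjoint from $C_0$, $E_2$ and $E_3$, and $\langle\om,H_\infty\rangle=-\langle H_\infty,H_\infty\rangle=\kappa$.
\end{proposition}

\begin{proof}
Contract $A_1$ by Castelnuovo's criterion \cite[\S9.3]{Liu}. Then $A_2$ and $A_3$ have squares $-1$ and $-2$ and intersection number $1$. So we can contract $A_2$, and after that $A_3$. The result is a regular model whose fiber at $p$ is $C_0+C_\infty$. The involution $w$ exchanges $C_0$ and $C_\infty$, so it preserves $A_1\cup A_2\cup A_3$ and descends to this model. Therefore $\omega\cdot C_0=\omega\cdot C_\infty=g-1>0$. Hence no exceptional curve remains, and the model is $\cX$.

A section of a regular model meets only one component of each fiber. So $H_\infty$ avoids $C_0$ and the $A_i$, and $\tcX\to\cX$ is an isomorphism over a neighborhood of $H_\infty$. By (M1), $dq$ generates $H_\infty^*\omega$, and (A2) gives the last assertion. The sections $j=0$ and $j=1728$ of $\mathbb P^1_\zz$ do not meet $j=\infty$, so $H_\infty$ avoids $E_2$ and $E_3$.

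To find $C_0\cdot C_\infty$, let $\Delta$ be the modular discriminant and consider the modular unit
\[
u=\frac{\Delta(z)}{\Delta(p^2z)}\in q^{1-p^2}\big(1+q\zz[[q]]\big),\qquad u\circ w=\frac{p^{24}}u .
\]
The cusps other than $0$ and $\infty$ have width one and are permuted by $w$. At these cusps the numerator and denominator of $u$ therefore both vanish to order one. The $q$-expansion shows that no vertical component meeting $H_\infty$ occurs in $\Div u$. The formula for $u\circ w$ then shows that $u$ has order $24$ along $C_0$. Thus
\[
\Div u=(p^2-1)(H_0-H_\infty)+24\,C_0 .
\]
Intersecting with $C_\infty$ gives $24\,C_0\cdot C_\infty=p^2-1$. Finally, $C_0\cdot(C_0+C_\infty)=0$.
\end{proof}

\section{Computation of the self-intersection}

Write $H=H_\infty$. For an admissible bundle $L$ on $\cX$ of generic degree $d_L$, put
\[
L^\circ=L-d_LH+\frac{L\cdot C_0}{s_p}\,C_0 .
\]
Let $[L]\in J(\qq)\otimes\qq$ be the class of its generic fiber $L_\qq-d_L(\infty)$.

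\begin{lemma}\label{lem:hodge}
For admissible bundles $L$ and $M$,
\[
-([L],[M])=\langle L,M\rangle-d_L\langle M,H\rangle-d_M\langle L,H\rangle-d_Ld_M\kappa+\frac{(L\cdot C_0)(M\cdot C_0)}{s_p}\log p .
\]
\end{lemma}

\begin{proof}
The bundle $L^\circ$ has generic degree zero, and $L^\circ\cdot C_0=0$ by Proposition~\ref{prop:model}. So it has degree zero on every component of every fiber, and the same holds for $M^\circ$. By (A3), the left side equals $\langle L^\circ,M^\circ\rangle=\langle L^\circ,M-d_MH\rangle$. Expand this using $\langle H,H\rangle=-\kappa$ and $H\cdot C_0=0$.
\end{proof}

\begin{lemma}\label{lem:height}
The class $k=[\om]$ satisfies $(k,k)=O(g)$.
\end{lemma}

\begin{proof}
Put $e_i=[E_i]$. Away from the cusps, the pluricanonical form $\Delta(z)(dz)^6$ has divisor $-3E_2-4E_3$ on $X$. By the Manin--Drinfeld theorem \cite{Man, Dr}, divisors of degree zero supported on the cusps are torsion in $J$. Hence
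\begin{equation}\label{eq:class}
k=-\tfrac12e_2-\tfrac23e_3 .
\end{equation}

By Lemma~\ref{lem:ell}, (A1), (A2) and the disjointness of $E_i$ and $H$, we have
\[
\langle E_i,H\rangle=O(1),\qquad\langle E_2,E_3\rangle\ge-O(1),\qquad\langle\om+E_i,E_i\rangle\ge-O(1).
\]
Moreover $0\le E_i\cdot C_0\le d_{E_i}\le2$, and both $\kappa$ and $s_p^{-1}\log p$ are $O(1)$. Apply Lemma~\ref{lem:hodge} to the pairs $(E_2,E_3)$ and $(\om+E_i,E_i)$. The terms after the first on its right side are $O(1)$ and $O(g)$ respectively. So there is an absolute constant $c$ with
\[
(e_2,e_3)\le c,\qquad(k+e_i,e_i)\le cg\quad(i=2,3).
\]
By \eqref{eq:class}, the last two inequalities say that
\[
\tfrac12(e_2,e_2)\le\tfrac23(e_2,e_3)+cg,\qquad\tfrac13(e_3,e_3)\le\tfrac12(e_2,e_3)+cg .
\]
Thus $(e_i,e_i)=O(g)$, and the lemma follows from \eqref{eq:class} and the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
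Taking $L=M=\om$ in Lemma~\ref{lem:hodge} gives
\[
\om^2=4g(g-1)\kappa-\frac{(g-1)^2}{s_p}\log p-(k,k).
\]
By \eqref{eq:kappa}, we have $4g(g-1)\kappa=8g\log p+O(g)$. By Remark~\ref{rem:genus}, we have $(g-1)/s_p=2+O(1/p)$, so that $(g-1)^2s_p^{-1}\log p=2g\log p+O(g)$. With Lemma~\ref{lem:height} we conclude that
\[
\om^2=6g\log p+O(g)=3g\log(p^2)+O(g).\qedhere
\]
\end{proof}

\end{document}
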